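\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathfrak N}
\newcommand{\T}{\mathfrak T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Carleson embedding under a matrix change of law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Carleson embedding from $L^p$ to $\ell^r$ with an arbitrary
$d\times d$ matrix weight is characterised by Sawyer's testing condition when
$1<p<r<\infty$ and when $2\le p=r<\infty$. No $A_p$ condition, doubling or
homogeneity is assumed. The range is optimal: for $p=r<2$ the characterisation
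holds for scalar weights but fails for every $d\ge2$. The case $p=r=2$ is a
theorem of \textsc{Culiuc--Treil}. There we show that the best constant is
exactly $4d^2$, which answers a question of
\textsc{Petermichl--Pott--Reguera}. The proofs use one--leg convexity under
several simultaneous changes of law. As an application we obtain Sawyer's
two--weight theorem for dyadic maximal functions with matrix weights.
\end{abstract}

\maketitle

\section{Introduction}

Two--weight theory owes its basic principle to \textsc{Sawyer} \cite{Saw}: to
bound a maximal operator, it is enough to test it on the dual weight restricted
to cubes. Behind this lies the weighted Carleson embedding theorem, a form of
Doob's inequality under a change of law. It holds for every weight, every
filtration and every $1<p<\infty$.

Matrix weights entered the subject with the work of \textsc{Treil--Volberg}
\cite{TV}. Under a matrix $A_p$ condition, embedding theorems in $L^p$ were
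proved by \textsc{Isralowitz--Kwon--Pott} \cite{IKP}, and sharp estimates are
now known for the Hilbert transform \cite{DPTV}\cite{JQWX}; see also
\cite{CJQW} for martingale square functions. Much less is known for arbitrary
weights. The central result is the $L^2$ embedding theorem of
\textsc{Culiuc--Treil} \cite{CT}, on which the two--weight theory of
\cite{BCTW} and the maximal inequality of \cite{PPR} are built. It is a
delicate statement: its convex body version is false \cite{NPST}, so one cannot
move absolute values inside the averages.

The proof in \cite{CT} uses the fact that the inverse of a matrix pencil is a
rational function of degree $d$. It leaves two problems. The first is the case
$p\ne2$, where this algebraic structure is absent. To our knowledge, no testing
theorem for arbitrary matrix weights was available there. The closest result we
know is \textsc{Rychkov}'s Muckenhoupt type criterion for Volterra operators
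with degenerate kernels \cite{Ryc}, which corresponds to a filtration without
branching. The second problem, posed in \cite{PPR}, is to find the growth in
$d$ of the constant for $p=2$. For the identity weight the growth is $\log^2d$
\cite{NPTV}, while \cite{CT} gives a polynomial upper bound in general.

We settle both problems. Testing characterises the embedding from $L^p$ to
$\ell^r$ for all $1<p\le r<\infty$, except when $p=r<2$ and $d\ge2$. For
$p=r=2$ the scalar constant $4$ becomes $4d^2$.

Our convexity estimates resemble an idea of \textsc{Domelevo--Petermichl} \cite{DP}, which
has its origin in \textsc{Thiele--Treil--Volberg} \cite{TTV}. To estimate
martingales under a change of law, they compare a Bellman function with its
tangent plane and keep an explicit remainder, valid for jumps of any size. This
one--leg convexity gives a dissipation estimate in every filtration, hence
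along any stopping times we care to construct. Our Bellman functions are $L^p$ and
matrix analogues of their building blocks $|x|^2/s$ and $|x|^2/(s+M)$. We do not
need their full function of four variables.

A matrix weight defines one scalar change of law for each vector. We show that
the dissipation estimates for $k$ such laws can be combined as long as a
certain $k\times k$ determinant stays away from zero. We then add one more
vector, chosen according to the function to be estimated, and stop when the new
determinant is in danger. Each stop forces a fixed loss in a quotient norm, and
this loss makes the contributions of all stops summable. The use of oblique
projections and stopping sets is in the spirit of local $Tb$ arguments
\cite{Chr}.

\subsection{Nested families and testing conditions}

Let $(\Omega,\mu)$ be a $\sigma$--finite measure space. Let $\D$ be a countable
family of nonempty measurable sets which is \emph{nested}: two members are
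disjoint or one contains the other. Examples are the dyadic cubes and the atoms
of any atomic filtration. For a member $F$ of a finite nested family, $\ch F$
denotes the set of maximal members strictly contained in $F$, and
\[ E_F:=F\setminus\bigcup_{F'\in\ch F}F'. \]
The sets $E_F$ are pairwise disjoint.

Throughout, $1<p\le r<\infty$ and $q=p/(p-1)$. A \emph{weight} is a measurable
function $V$ with values in the real or complex $d\times d$ matrices, such that
$\int_J\|V\|^q\dd\mu<\infty$ for $J\in\D$. For vector valued $f\in L^p(\mu)$ put
\[ X_Jf:=\int_JVf\,\dd\mu . \]
If $V=W^{-1/p}$, then $X_J(W^{1/p}g)=\int_Jg\,\dd\mu$, and we recover the usual
formulation on $L^p(W)$. Given seminorms $\rho_J$ on $\R^d$ or $\mathbb C^d$,
let $\N$ be the best constant in
\begin{equation}\label{embedding}
\Big(\sum_{J\in\D}\rho_J(X_Jf)^r\Big)^{1/r}\le\N\,\|f\|_p .
\end{equation}

\begin{definition}[testing constant]
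For a vector $e$ let $\varphi_e:=|V^*e|^{q-2}V^*e$, with $\varphi_e=0$ where
$V^*e=0$. We denote by $\T$ the best constant such that, for all $I\in\D$ and
all $e$,
\[ \Big(\sum_{J\in\D,\ J\subset I}\rho_J(X_J\varphi_e)^r\Big)^{1/r}
   \le\T\,\|\varphi_e\one_I\|_p . \]
\end{definition}

For $d=1$ the function $V\varphi_e$ is a multiple of the dual weight $|V|^q$,
so this is Sawyer's condition. For $p=r=2$ it is the condition of \cite{CT}.
Clearly $\T\le\N$.

\begin{question}
Is $\N\le C\,\T$ with $C$ depending only on $p$, $r$ and $d$? For $p=r=2$, how
does the best $C$ depend on $d$?
\end{question}

\subsection{The changes of law attached to a matrix weight}\label{laws}

In this subsection the scalars are real. Each $e\in\R^d$ defines the measure
$\dd\nu_e:=|V^*e|^q\dd\mu$, and $\|\varphi_e\one_J\|_p^p=\nu_e(J)$. We call $V$
\emph{nondegenerate} if $\nu_e(J)>0$ for all $J\in\D$ and $e\ne0$, and we
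assume this here. The scalar function $f^e:=\langle f,V^*e\rangle|V^*e|^{-q}$
is defined $\nu_e$--almost everywhere. Since $pq=p+q$,
\begin{equation}\label{contraction}
\|f^e\|_{L^p(\nu_e)}\le\|f\|_p .
\end{equation}
We normalise its averages as follows:
\begin{equation}\label{averages}
u^e_J(f):=\frac{\langle X_Jf,e\rangle}{\nu_e(J)^{1/q}}
=\nu_e(J)^{1/p}\cdot\frac1{\nu_e(J)}\int_Jf^e\,\dd\nu_e .
\end{equation}
Given nonzero vectors $e_1,\dots,e_k$, we write $\nu_i,\varphi_i,u^i_J$ for the
objects attached to $e_i$, and we define a $k\times k$ matrix $G_J$ by
\[ G_J^{ij}:=u^i_J(\varphi_j)\,\nu_j(J)^{-1/p}. \]
Then $G^{ii}_J=1$, and $|G^{ij}_J|\le1$ by H\"older's inequality.

\begin{definition}[frame]
Let $0<\delta\le1$. The vectors $e_1,\dots,e_k$ form a $\delta$--frame for a
nested family if $|\det G_J|\ge\delta$ for every member $J$.
\end{definition}

The vectors of a frame are linearly independent, because a relation between
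them gives one between the rows of $G_J$. With $u_J(f)=(u^i_J(f))_{i\le k}$ put
\[ \tau_J(f):=G_J^{-1}u_J(f),\qquad
   \Pi_Jf:=\sum_{j\le k}\tau^j_J(f)\,\nu_j(J)^{-1/p}\varphi_j\one_J . \]
The operator $\Pi_J$ is linear, and $\Pi_Jf$ depends only on $X_Jf$. From the
definition and Cramer's rule,
\begin{equation}\label{projection}
u_J(f-\Pi_Jf)=0,\qquad \Pi_J\varphi_j=\varphi_j\one_J,\qquad
\|\Pi_Jf\|_p\lesssim\sum_{i\le k}|u^i_J(f)| .
\end{equation}
Here and below, implied constants depend only on $p$, $r$, $d$ and, when a
frame is present, $\delta$.

\section{Statement of the main results}

We call $(p,r)$ \emph{admissible} if $p<r$ or $p=r\ge2$.

\begin{theorem}[embedding under a matrix change of law]\label{main}
If $(p,r)$ is admissible, then
\[ \T\le\N\le C(p,r,d)\,\T \]
for every nested family, every weight and all seminorms. If $p=r<2$ and
$d\ge2$, no such constant exists, even for dyadic intervals and invertible
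weights.
\end{theorem}

\begin{theorem}[best constant in $L^2$]\label{sharp}
Let $p=r=2$ and $\rho_J(x)=|A_Jx|$ with matrices $A_J$. Then
$\N^2\le4d^2\,\T^2$. For every $d$ the constant $4d^2$ is optimal, already for
the dyadic intervals of $[0,1)$.
\end{theorem}

The upper bound in Theorem \ref{sharp} is the argument of \cite{CT}, with its
polynomial extrapolation carried out at the Chebyshev nodes. We claim no
priority for it. The new point is the matching example. For other exponents we
do not track the dependence on $d$.

We obtain Theorem \ref{main} from the case $k=1$ of the next statement, which
is proved by downward induction on $k$.

\begin{proposition}[embedding in the presence of a frame]\label{frame}
Let $(p,r)$ be admissible, $\D$ finite, and $V$ real and nondegenerate. If $\D$
has a $\delta$--frame of $k$ vectors, $1\le k\le d$, then
$\N\le C(p,r,d,k,\delta)\,\T$.
\end{proposition}

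Two Bellman functions are involved. The first is
\[ b(Z):=|x|^ps^{1-p},\qquad Z=(x,s)\in\R\times(0,\infty). \]
The second depends on a vector $x$ and on matrices $R>0$, $M\ge0$:
\[ B(Z):=\sum_{j=1}^d\kappa_j\langle(R+s_jM)^{-1}x,x\rangle,
   \qquad Z=(x,R,M), \]
where
\[ \alpha_j:=\frac{(2j-1)\pi}{4d},\qquad s_j:=\tan^2\alpha_j,\qquad
   \kappa_j:=\frac1{2d^2\sin^2\alpha_j}. \]

\begin{lemma}[properties of the Bellman functions]\label{bellman}
Let
\[ \beta(m,m_0):=|m|^p-|m_0|^p-p|m_0|^{p-2}m_0(m-m_0). \]
Then $b(Z)-b(Z_0)-\dd b(Z_0)(Z-Z_0)=s\,\beta(x/s,x_0/s_0)\ge0$, and
\begin{equation}\label{beta}
|m-m_0|^p\lesssim
\begin{cases}\beta(m,m_0),&p\ge2,\\ \beta(m,m_0)+|m_0|^p,&p>1.\end{cases}
\end{equation}
The function $B$ satisfies $0\le B(Z)\le\langle R^{-1}x,x\rangle$ and
\begin{equation}\label{oneleg}
B(Z)-B(Z_0)-\dd B(Z_0)(Z-Z_0)\ge0 .
\end{equation}
If $M\le R$, then for every matrix $a\ge0$,
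\begin{equation}\label{derivative}
-\dd B(Z)(0,0,a)\ge\frac1{4d^2}\langle aR^{-1}x,R^{-1}x\rangle .
\end{equation}
\end{lemma}

\section{Properties of the Bellman functions}

\begin{proof}[Proof of Lemma \ref{bellman} (properties of the Bellman functions)]
With $m_0=x_0/s_0$ we have $\partial_xb(Z_0)=p|m_0|^{p-2}m_0$ and
$\partial_sb(Z_0)=(1-p)|m_0|^p$, which gives the identity for $b$. Convexity of
$|m|^p$ gives $\beta\ge0$. For $p\ge2$, Taylor's formula
\[ \beta(m,m_0)=p(p-1)(m-m_0)^2\int_0^1(1-t)|m_0+t(m-m_0)|^{p-2}\dd t \]
gives the first line of \eqref{beta}. For every $p>1$, Young's inequality gives
$\beta\ge\frac12|m|^p-C|m_0|^p$, and the second line follows.

For matrices $P,P_0>0$ put $\xi=P^{-1}x$ and $\xi_0=P_0^{-1}x_0$. Expanding,
\begin{multline*}
\langle P^{-1}x,x\rangle-\langle P_0^{-1}x_0,x_0\rangle
-2\operatorname{Re}\langle x-x_0,\xi_0\rangle+\langle(P-P_0)\xi_0,\xi_0\rangle\\
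=\langle P(\xi-\xi_0),\xi-\xi_0\rangle\ge0 .
\end{multline*}
This is the matrix form of the one--leg identity in \cite{DP}. Taking
$P=R+s_jM$ and summing over $j$ with the weights $\kappa_j$ gives
\eqref{oneleg}.

The points $y_j=\cos2\alpha_j$ are the zeros of the Chebyshev polynomial $T_d$.
Hence
\[ \sum_j\kappa_j=\frac1{d^2}\sum_j\frac1{1-y_j}
   =\frac{T_d'(1)}{d^2\,T_d(1)}=1, \]
and the size estimate for $B$ follows.

It remains to prove \eqref{derivative}. Put
\[ \xi(s):=(R+sM)^{-1}x,\qquad h(s):=\det(R+sM)/\det R . \]
Since $0\le M\le R$, we have $0<h(s)\le(1+s)^d$ for $s\ge0$. By Cramer's rule,
$h\xi$ is a polynomial of degree less than $d$. Therefore so is
\[ Q(y):=(1+s)^{1-d}h(s)\xi(s),\qquad y=\frac{1-s}{1+s}, \]
as a function of $y$. The value $s_j$ corresponds to $y_j$, and
$T_d'(y_j)=(-1)^{j-1}d/\sin2\alpha_j$. Lagrange interpolation gives
\[ R^{-1}x=Q(1)=\frac1d\sum_j(-1)^{j-1}\cot\alpha_j\;Q(y_j). \]
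Since $d^{-1}(1+s_j)\cot\alpha_j=2d\kappa_j\sqrt{s_j}$, we obtain
\[ |a^{1/2}R^{-1}x|\le2d\sum_j\kappa_j\sqrt{s_j}\,|a^{1/2}\xi(s_j)|
   \le2d\Big(\sum_j\kappa_js_j|a^{1/2}\xi(s_j)|^2\Big)^{1/2}. \]
The last sum equals $-\dd B(Z)(0,0,a)$.
\end{proof}

\section{Dissipation estimates}

In this section $\F$ is a finite nested family, and children are taken in $\F$.
The weight is real and nondegenerate. If $e_1,\dots,e_k$ is a frame for $\F$,
the analogue of a martingale difference is
\[ D_Ff:=f\one_{E_F}+\sum_{F'\in\ch F}\Pi_{F'}f-\Pi_Ff,\qquad F\in\F . \]

\begin{proposition}[dissipation estimate]\label{dissipation}
If $(p,r)$ is admissible and $e_1,\dots,e_k$ is a $\delta$--frame for $\F$, then
\[ \sum_{F\in\F}\|D_Ff\|_p^r\lesssim\|f\|_p^r . \]
\end{proposition}

We first treat a single law. Let $\nu$ be a measure with $0<\nu(F)<\infty$ for
$F\in\F$. For a real function $g\in L^p(\nu)$, let $m_F$ be its $\nu$--average
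on $F$. Let $g_F$ equal $g$ on $E_F$ and $m_{F'}$ on each child $F'$, and put
\[ \Delta_F(g):=\|g_F-m_F\|_{L^p(F,\nu)} . \]
This is a seminorm in $g$. The first lemma is classical.

\begin{lemma}[scalar embedding]\label{scalar}
If $c_F\ge0$ and $\sum_{F\subset I}c_F\le\nu(I)^{r/p}$ for all $I\in\F$, then
$\sum_Fc_F|m_F|^r\lesssim\|g\|_{L^p(\nu)}^r$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{scalar}]
Let $g^*=\max_F|m_F|\one_F$. Apply the hypothesis to the maximal sets with
$|m_F|>t$. Since $r\ge p$,
\[ \sum_{|m_F|>t}c_F\le\nu(g^*>t)^{r/p}
   \le t^{p-r}\|g^*\|_{L^p(\nu)}^{r-p}\,\nu(g^*>t). \]
Integrate against $rt^{r-1}\dd t$ and use Doob's inequality.
\end{proof}

\begin{lemma}[dissipation under one change of law]\label{onelaw}
If $(p,r)$ is admissible, then
$\sum_F\Delta_F(g)^r\lesssim\|g\|_{L^p(\nu)}^r$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{onelaw}]
Add up the one--leg remainders of $b$ over the jump from $F$ to its children
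and to the points of $E_F$. The linear terms cancel, and we get
\begin{align*}
\beta_F&:=\int_F\beta(g_F,m_F)\,\dd\nu\\
&=\int_{E_F}|g|^p\dd\nu+\sum_{F'\in\ch F}|m_{F'}|^p\nu(F')-|m_F|^p\nu(F).
\end{align*}
The sum over $F$ telescopes, so $\sum_F\beta_F\le\|g\|^p_{L^p(\nu)}$. If
$p\ge2$, then $\Delta_F(g)^p\lesssim\beta_F$ by \eqref{beta}, and we are done.

Now let $\gamma:=r/p>1$. If $F$ has a child $H$ with $\nu(H)>\nu(F)/2$, put
$S_F=F\setminus H$. Otherwise put $S_F=F$. The function $g_F-m_F$ has mean zero
on $F$. In the first case H\"older's inequality therefore gives
\[ |m_H-m_F|^p\nu(H)\le\Big(\frac{\nu(S_F)}{\nu(H)}\Big)^{p-1}
   \int_{S_F}|g_F-m_F|^p\dd\nu . \]
In both cases, by \eqref{beta},
\begin{equation}\label{split}
\Delta_F(g)^p\le2\int_{S_F}|g_F-m_F|^p\dd\nu
\lesssim\beta_F+|m_F|^p\nu(S_F).
\end{equation}
We claim that
\[ \nu(S_F)^\gamma\lesssim\nu(F)^\gamma-\sum_{F'\in\ch F}\nu(F')^\gamma . \]
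In the first case the right side is at least
\[ (\nu(H)+\nu(S_F))^\gamma-\nu(H)^\gamma-\nu(S_F)^\gamma
   \ge(2^\gamma-2)\nu(S_F)^\gamma . \]
In the second it is at least $(1-2^{1-\gamma})\nu(F)^\gamma$. Telescoping gives
$\sum_{F\subset I}\nu(S_F)^\gamma\lesssim\nu(I)^\gamma$. Raise \eqref{split} to
the power $\gamma$, sum over $F$, and apply Lemma \ref{scalar}.
\end{proof}

The next lemma passes from one law of a frame to another. Call a nonnegative
sequence $(\lambda_F)$ \emph{$i$--Carleson with constant $\Lambda$} if
\[ \sum_{F\subset I}\lambda_F^r\,\nu_i(F)^{r/p}\le\Lambda^r\nu_i(I)^{r/p}
   \qquad(I\in\F). \]

\begin{lemma}[embedding for the coefficients of a frame]\label{coefficients}
Let $e_1,\dots,e_k$ be a $\delta$--frame for $\F$, and let $(\lambda_F)$ be
$i$--Carleson with constant $\Lambda$. Then
$\sum_F\lambda_F^r|\tau^i_F(f)|^r\lesssim\Lambda^r\|f\|_p^r$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{coefficients}]
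Lemma \ref{scalar}, with \eqref{contraction} and \eqref{averages}, gives
\begin{equation}\label{basic}
\sum_F\lambda_F^r|u^i_F(f)|^r\lesssim\Lambda^r\|f\|_p^r .
\end{equation}
Take $f=\varphi_j\one_I$ and keep the terms with $F\subset I$. This shows that
$(\lambda_F|G_F^{ij}|)$ is $j$--Carleson with constant $\lesssim\Lambda$. By
iteration, for distinct indices $i=i_0,i_1,\dots,i_l=j$, the sequence
\[ \lambda_F\,|G_F^{i_0i_1}G_F^{i_1i_2}\cdots G_F^{i_{l-1}i_l}| \]
is $j$--Carleson with constant $\lesssim\Lambda$. For $i=j$ the product is empty.

Cramer's rule reads
\[ (G_F^{-1})^{ij}=\frac1{\det G_F}\sum_{\pi(j)=i}\operatorname{sgn}\pi
   \prod_{n\ne j}G_F^{n\,\pi(n)}, \]
where $\pi$ runs over permutations. Each product contains the factors along the
path $i,\pi(i),\pi^2(i),\dots,j$, and its other factors have modulus at most
one. Thus $(\lambda_F|(G_F^{-1})^{ij}|)$ is $j$--Carleson with constant
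$\lesssim\Lambda$. Since $\tau^i_F=\sum_j(G_F^{-1})^{ij}u^j_F$, it remains to
apply \eqref{basic} for each $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dissipation} (dissipation estimate)]
Fix $F$ and put $h=f-\Pi_Ff$. On $E_F$ we have $D_Ff=h$, so
\begin{equation}\label{leftover}
\|\one_{E_F}D_Ff\|_p\le\|f\one_{E_F}\|_p
+\sum_i|\tau_F^i(f)|\Big(\frac{\nu_i(E_F)}{\nu_i(F)}\Big)^{1/p}.
\end{equation}
The sets $E_F$ are disjoint and $r\ge p$. Hence the factor multiplying
$|\tau^i_F(f)|$ is $i$--Carleson with constant $1$. By Lemma
\ref{coefficients}, the right side of \eqref{leftover} has $\ell^r(\F)$ norm
$\lesssim\|f\|_p$.

On a child $F'$ we have $D_Ff=\Pi_{F'}h$, by \eqref{projection}. Write
$\Delta^j_F(h)$ for $\Delta_F(h^{e_j})$, computed with the law $\nu_j$. Since
$u_F^j(h)=0$, the $\nu_j$--average of $h^{e_j}$ on $F$ vanishes. Therefore
\[ \sum_{F'\in\ch F}|u^j_{F'}(h)|^p\le\Delta^j_F(h)^p . \]
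Using \eqref{projection} and the definition of $\Pi_Ff$, we get
\[ \|\one_{F\setminus E_F}D_Ff\|_p\lesssim\sum_j\Delta_F^j(h)
   \le\sum_j\Delta^j_F(f)
   +\sum_{i,j}|\tau^i_F(f)|\,\frac{\Delta_F^j(\varphi_i)}{\nu_i(F)^{1/p}} . \]
By Lemma \ref{onelaw} and \eqref{contraction}, the first sum has $\ell^r(\F)$
norm $\lesssim\|f\|_p$. Applied to $\varphi_i\one_I$, the same two estimates give
\[ \sum_{F\subset I}\Delta^j_F(\varphi_i)^r\lesssim\nu_i(I)^{r/p}. \]
So the fraction in the second sum is $i$--Carleson with bounded constant, and
Lemma \ref{coefficients} applies again.
\end{proof}

\section{Regularisation of the weight}

Adding a small matrix to $V$ would change the test functions in a nonlinear
way. We enlarge the measure space instead.

\begin{lemma}[reduction to nondegenerate weights]\label{regular}
It suffices to prove the upper bounds in Theorems \ref{main} and \ref{sharp}
when $\D$ is finite and $\int_{E_J}|V^*e|^q\dd\mu>0$ for all $J\in\D$ and
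$e\neq0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{regular}]
Passing to a subfamily does not increase $\T$, so by monotone convergence we
may take $\D$ finite. For each $K\in\D$ add to $\Omega$ an atom $\omega_K$ of
mass one, and put $V(\omega_K)=\eta\,\mathrm{Id}$ with $\eta>0$. Replace each
$J$ by $J\cup\{\omega_K:K\subset J\}$. Inclusions and disjointness are
preserved, $\omega_J\in E_J$, and $\N$ does not decrease.

A new test function is the sum of an old one and a function $\psi$ supported on
the new atoms. We have $|X_J\psi|\le\eta(\#\D)^{1/q}\|\psi\|_p$. The new
testing constant is therefore at most $\T+C\eta$, with $C$ independent of
$\eta$. Let $\eta\to0$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Proposition \ref{frame} (embedding in the presence of a frame)]
By homogeneity it suffices to show that $\T\le1$ implies $\N\lesssim1$. Fix
$f\in L^p(\mu)$. The operators $\Pi_J$ always refer to the given frame
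$e_1,\dots,e_k$.

\smallskip
\noindent\emph{Step 1: the projected part.}
The testing condition for $e_i$ says that
$\lambda^i_J:=\rho_J(X_J\varphi_i)\nu_i(J)^{-1/p}$ is $i$--Carleson with
constant $1$. Also $\rho_J(X_J\Pi_Jh)\le\sum_i\lambda^i_J|\tau^i_J(h)|$. By
Lemma \ref{coefficients},
\begin{equation}\label{projected}
\sum_{J\in\D}\rho_J(X_J\Pi_Jh)^r\lesssim\|h\|_p^r\qquad(h\in L^p(\mu)).
\end{equation}
It remains to estimate $\sum_J\rho_J(y_J)^r$, where
\[ y_J:=X_J(f-\Pi_Jf). \]
By \eqref{projection}, $y_J$ is orthogonal to
$L:=\operatorname{span}(e_1,\dots,e_k)$. If $k=d$, then $y_J=0$ and the proof
is complete. From now on let $k<d$, and assume the proposition for frames of
$k+1$ vectors and every $\delta$.

\smallskip
\noindent\emph{Step 2: one more vector.}
The formula
\[ N_J(e):=\min_{l\in L}\nu_{e+l}(J)^{1/q} \]
defines a norm on the nonzero space $\R^d/L$. Let $n_J$ be the dual norm of
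$y_J$. Choose a unit class at which this norm is attained, and let $e^J$ be a
minimising representative of that class. Thus
\begin{equation}\label{extremal}
\langle y_J,e^J\rangle=n_J,\qquad N_J(e^J)=\nu_{e^J}(J)^{1/q}=1 .
\end{equation}
The function $t\mapsto\nu_{e^J+te_i}(J)$ is minimal at $t=0$. Differentiating
gives
\begin{equation}\label{orthogonal}
u^i_J(\varphi_{e^J})=0\qquad(i\le k).
\end{equation}
Moreover $|\langle y_J,e\rangle|\le n_J\|\one_JV^*e\|_q$ for all $e$. By the
Hahn--Banach theorem there is a function $\psi_J$, supported in $J$, with
\begin{equation}\label{representative}
X_J\psi_J=y_J,\qquad\|\psi_J\|_p\le n_J .
\end{equation}

Put $\varepsilon:=\delta/(2d\cdot d!)$. We construct a family $\F\subset\D$,
starting from the maximal members of $\D$. The children of $F\in\F$ are the
maximal $J\in\D$ with $J\subset F$ such that
\begin{equation}\label{stop}
|u^i_J(\varphi_{e^F})|>\varepsilon\,\nu_{e^F}(J)^{1/p}
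\quad\text{for some }i\le k .
\end{equation}
By \eqref{orthogonal}, they are strictly contained in $F$. In the rest of the
proof, $\ch F$, $E_F$ and $D_F$ refer to $\F$. Let $\D_F$ consist of those
$J\in\D$ which are contained in $F$ but in no child of $F$. The families $\D_F$
partition $\D$.

For $J\in\D_F$, consider the matrix associated with $e_1,\dots,e_k,e^F$. Since
\eqref{stop} fails, the first $k$ entries of its last column have modulus at
most $\varepsilon$. The last entry is $1$. Expanding along this column, we see
that the determinant has modulus at least $\delta-k\cdot k!\,\varepsilon\ge\delta/2$.
So $\D_F$ has a $\delta/2$--frame of $k+1$ vectors, and by induction
\begin{equation}\label{induction}
\sum_{J\in\D_F}\rho_J(X_Jh)^r\lesssim\|h\|_p^r\qquad(h\in L^p(\mu)).
\end{equation}

\smallskip
\noindent\emph{Step 3: the loss at a stopping set.}
We claim that there is $\theta=\theta(p,\varepsilon)\in(0,1)$ such that
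\begin{equation}\label{loss}
N_{F'}(e^F)\le\theta\,\nu_{e^F}(F')^{1/q}\qquad(F'\in\ch F).
\end{equation}
Take $i$ as in \eqref{stop} for $J=F'$. Let $v$ and $w$ be the functions
$V^*e^F$ and $\pm V^*e_i$, normalised in $L^q(F')$. For the right sign,
\eqref{stop} says that
$\int_{F'}|v|^{q-2}\langle v,w\rangle\dd\mu>\varepsilon$. For Euclidean vectors
$v,z$ we have the elementary inequality
\[ |v-z|^q\le|v|^q-q|v|^{q-2}\langle v,z\rangle
   +C_q\big(|z|^q+|v|^{q-2}|z|^2\big), \]
in which the term $|v|^{q-2}|z|^2$ is omitted if $q\le2$. With H\"older's
inequality it gives
\[ \|v-tw\|^q_{L^q(F')}\le1-q\varepsilon t+2C_qt^{\min(q,2)}\qquad(0<t<1). \]
A sufficiently small $t=t(p,\varepsilon)$ proves \eqref{loss}.

The definition of $D_F$ gives $y_F=X_FD_Ff+\sum_{F'\in\ch F}y_{F'}$. Pair this
identity with $e^F$. By \eqref{extremal}, \eqref{loss} and H\"older's inequality,
\begin{equation}\label{recursion}
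n_F\le\|D_Ff\|_p+\theta z_F,\qquad
z_F:=\Big(\sum_{F'\in\ch F}n_{F'}^p\Big)^{1/p}.
\end{equation}

\smallskip
\noindent\emph{Step 4: localisation.}
Put
\[ h_F:=D_Ff+\sum_{F'\in\ch F}\psi_{F'} . \]
By \eqref{representative}, $\|h_F\|_p\le\|D_Ff\|_p+z_F$. On $E_F$ we have
$h_F=f-\Pi_Ff$. On each child,
\[ X_{F'}h_F=X_{F'}(\Pi_{F'}f-\Pi_Ff)+y_{F'}=X_{F'}(f-\Pi_Ff). \]
Every $J\in\D_F$ is the union of $J\cap E_F$ and some children of $F$. Hence
$X_Jh_F=X_J(f-\Pi_Ff)$. Since $\Pi_J$ factors through $X_J$, and
$\Pi_J\Pi_Ff=\one_J\Pi_Ff$, it follows that
\[ y_J=X_Jh_F-X_J\Pi_Jh_F\qquad(J\in\D_F). \]
Apply \eqref{induction} and \eqref{projected} to $h_F$, and sum over $F$:
\begin{equation}\label{localised}
\sum_{J\in\D}\rho_J(y_J)^r\lesssim\sum_{F\in\F}\big(\|D_Ff\|_p^r+z_F^r\big).
\end{equation}

\smallskip
\noindent\emph{Step 5: summation.}
Proposition \ref{dissipation} bounds the terms $\|D_Ff\|_p^r$. To bound $z_F$,
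let $\ch^lF$ be the $l$th generation of descendants of $F$ in $\F$, and put
\[ D^{(l)}_Ff:=\sum_{n=0}^{l-1}\ \sum_{H\in\ch^nF}D_Hf\qquad(l\ge1). \]
Split $\F$ into $l$ families according to the generation number modulo $l$. The
sum defining $D^{(l)}_Ff$ telescopes to the difference $D_Ff$ formed in the one
of these families which contains $F$. Proposition \ref{dissipation} holds for
each of them with the same constant, so
\[ \sum_{F\in\F}\|D^{(l)}_Ff\|_p^r\lesssim l\,\|f\|_p^r . \]
Now iterate \eqref{recursion}, using Minkowski's inequality in $\ell^p$. The
members of one generation are disjoint, so
\begin{align*}
z_F&\le\sum_{l\ge1}\theta^{l-1}\Big(\sum_{H\in\ch^lF}\|D_Hf\|_p^p\Big)^{1/p}\\
&=\sum_{l\ge1}\theta^{l-1}\|D_F^{(l+1)}f-D^{(l)}_Ff\|_p .
\end{align*}
Consequently
\[ \Big(\sum_{F\in\F}z_F^r\Big)^{1/r}
   \lesssim\sum_{l\ge1}\theta^{l-1}(l+1)^{1/r}\|f\|_p\lesssim\|f\|_p . \]
Together with \eqref{localised} and \eqref{projected}, this gives $\N\lesssim1$.
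\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (upper bound)]
Identifying $\mathbb C^d$ with $\R^{2d}$ changes neither the embedding nor the
test functions, so we may use real scalars. By Lemma \ref{regular}, we may take
$\D$ finite and $V$ nondegenerate. Any single nonzero vector is then a
$1$--frame, because $G_J=(1)$. Apply Proposition \ref{frame} with $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (upper bound)]
Use Lemma \ref{regular} and assume $\T\le1$. Put
\[ R_J:=\int_JVV^*\dd\mu,\qquad a_J:=R_JA_J^*A_JR_J,\qquad
   M_J:=\sum_{K\subset J}a_K . \]
The testing condition says that $M_J\le R_J$. Let
\[ Z_J:=(X_Jf,R_J,M_J),\qquad
   Z_J':=\Big(\int_{E_J}Vf\,\dd\mu,\int_{E_J}VV^*\dd\mu,\,0\Big). \]
With children taken in $\D$, we have $Z'_J+\sum_{K\in\ch J}Z_K=Z_J-(0,0,a_J)$.
The function $B$ is homogeneous of degree one, so \eqref{oneleg} reads
$B(Z)\ge\dd B(Z_J)Z$, with equality at $Z=Z_J$. Adding these inequalities and
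using \eqref{derivative}, we get
\[ B(Z_J')+\sum_{K\in\ch J}B(Z_K)-B(Z_J)\ge\frac1{4d^2}|A_JX_Jf|^2 . \]
The Cauchy--Schwarz inequality gives $B(Z'_J)\le\int_{E_J}|f|^2\dd\mu$. Sum
over $J$ and use $B\ge0$.
\end{proof}

\section{Sharpness and applications}

\subsection{Sharpness}

Both examples live on $[0,1)$, with Lebesgue measure and the dyadic intervals.
They complete the proofs of Theorems \ref{main} and \ref{sharp}.

\subsubsection{The range of exponents}

A matrix weight can put cancellation into the embedding, and we use this to
reproduce the failure of the inclusion $L^p\subset B^0_{p,p}$. Let $p=r<2$,
$d\ge2$ and $\eta=2^{-N}$. Take
\[ V(t):=\begin{pmatrix}1&0\\t&\eta\end{pmatrix}\oplus\mathrm{Id}_{d-2}. \]
If $|J|>\eta$ and $t_J$ is the centre of $J$, put
$\rho_J(x):=|J|^{1/p-2}|x_2-t_Jx_1|$. Otherwise put $\rho_J=0$. For $|J|>\eta$
we then have $\rho_J(X_Jf)^p=|J|\,|c_J(f)|^p$, where
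\[ c_J(f):=|J|^{-2}\int_J\big((t-t_J)f_1(t)+\eta f_2(t)\big)\dd t . \]

Fix $I$ and $e$, and let $H=\sup_I|V^*e|$. The function
$V^*e=(e_1+te_2,\eta e_2,e_3,\dots)$ is affine. Hence $|e_2|\le2H/|I|$ and
$H^q|I|\lesssim\|\varphi_e\one_I\|_p^p$. Since $q>2$, on $I$ we have
\[ |\varphi_e'|\lesssim H^{q-1}/|I|,\qquad
   |(\varphi_e)_2|\lesssim\eta H^{q-1}/|I| . \]
Thus $|c_J(\varphi_e)|\lesssim H^{q-1}|J|/|I|$ for $J\subset I$ with $|J|>\eta$.
Summing a geometric series gives $\T\lesssim1$, uniformly in $N$.

Let $R_n$ be the Rademacher function equal to $-1$ on the left half and $+1$ on
the right half of each dyadic interval of length $2^{-n}$. Take
$f=(R_0+\dots+R_{N-1},0,\dots,0)$. Then $\|f\|_p\le\|f\|_2=\sqrt N$. For
$|J|=2^{-n}$ with $n<N$,
\[ c_J(f)=\frac14\sum_{m=n}^{N-1}2^{n-m}\ge\frac14 . \]
Therefore $\N\ge\frac14N^{1/p-1/2}$, which is unbounded as $N\to\infty$.

\subsubsection{The constant $4d^2$}

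We use $d$ exponentials with widely separated rates. A similar choice is
familiar in linear systems theory, where it shows the optimality of the bound
by twice the sum of the Hankel singular values; see \cite{Glo} for that bound.

Let $0<\eta<1$ and put
\[ z_j:=1-\eta^j,\qquad\sigma_j:=(-1)^j2j,\qquad
   \gamma_j:=\sigma_j-\sigma_{j-1}\qquad(1\le j\le d), \]
with $\sigma_0=0$. Let $J_n=[0,2^{-n})$ and $S_n=J_n\setminus J_{n+1}$. On
$S_n$, let the first column of $V$ be $|S_n|^{-1/2}(z_1^n,\dots,z_d^n)$ and let
the other columns vanish. Then $V$ is square integrable. Put
\[ \rho_{J_n}(x):=\Big|\sum_j\gamma_j(1-z_j)z_j^{-n}x_j\Big|, \]
and $\rho_J=0$ for all other intervals.

Identify a sequence $(f_n)\in\ell^2$ isometrically with the function equal to
$|S_n|^{-1/2}(f_n,0,\dots,0)$ on $S_n$. Then
\[ \rho_{J_n}(X_{J_n}f)=\Big|\sum_{m\ge0}k_mf_{n+m}\Big|,\qquad
   K(z):=\sum_{m\ge0}k_mz^m=\sum_j\gamma_j\frac{1-z_j}{1-z_jz}. \]
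The sequence $(k_m)$ is summable. Taking $f_n=\one_{\{n<N\}}$ and letting
$N\to\infty$ gives
\[ \N\ge|K(1)|=|\sigma_d|=2d . \]

The test function $\varphi_e$ corresponds to $f_m=\sum_ie_iz_i^m$. Its testing
inequality on $J_n$ is
\[ \sum_{m\ge n}\Big|\sum_ie_iK(z_i)z_i^m\Big|^2
   \le\T^2\sum_{m\ge n}\Big|\sum_ie_iz_i^m\Big|^2 . \]
After normalisation, the sequences $(z_i^m)_{m\ge n}$ have Gram matrix
\[ \frac{\sqrt{(1-z_i^2)(1-z_j^2)}}{1-z_iz_j}. \]
It does not depend on $n$, and it tends to the identity as $\eta\to0$. In the
same limit, $(1-z_j)/(1-z_iz_j)$ tends to $1$, $\frac12$ or $0$ according as
$j<i$, $j=i$ or $j>i$. Hence
\[ K(z_i)\to\tfrac12(\sigma_{i-1}+\sigma_i)=(-1)^i . \]
It follows that $\T\to1$, so the constant $4d^2$ cannot be lowered.

\subsection{Applications}

\subsubsection{Sawyer's theorem with two matrix weights}

Let $U$ be a second matrix function, with $\int_J\|U\|^r\dd\mu<\infty$ for
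$J\in\D$, and let $\lambda_J\ge0$. Define
\[ \mathcal Mf(\omega):=\sup_{J\ni\omega}\lambda_J\,|U(\omega)X_Jf| , \]
and let $\mathcal M_I$ be the same supremum restricted to $J\subset I$. The
choice $\lambda_J=\mu(J)^{\alpha-1}$ gives the dyadic maximal function and its
fractional versions, with the norm taken outside the average. For admissible
$(p,r)$,
\[ \|\mathcal M\|_{L^p\to L^r}\simeq
   \sup_{I,e}\frac{\|\mathcal M_I\varphi_e\|_r}{\|\varphi_e\one_I\|_p}, \]
where $0/0$ is read as $0$.

One inequality is obvious. For the other, take $\D$ finite and fix $f$. Choose
disjoint sets $\Omega_J\subset J$, covering $\bigcup\D$, on which the supremum
is attained at $J$. Put $\rho_J(x)=\lambda_J\|\one_{\Omega_J}Ux\|_r$. The left
side of \eqref{embedding} is then $\|\mathcal Mf\|_r$, while
$\sum_{J\subset I}\rho_J(X_J\varphi_e)^r\le\|\mathcal M_I\varphi_e\|^r_r$.
Apply Theorem \ref{main}.

\subsubsection{Continuous time}

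Let $(\F_t)$ be a filtration satisfying the usual conditions, and let $W$ be an
integrable, positive definite random matrix. For $\E\langle Wf,f\rangle<\infty$,
let $W_t$ and $x_t$ be the c\`adl\`ag martingales closed by $W$ and $Wf$. Then
\[ \E\sup_t|W^{1/2}W_t^{-1}x_t|^2\le4d^2\,\E\langle Wf,f\rangle . \]
This is a continuous--in--time form of the maximal inequality of \cite{PPR}.

By right continuity, it suffices to treat finitely many times, which we label
$0,\dots,N$. Let $\Omega_n$ be the event that the maximum is first attained at
$n$, and put
\[ a_n:=\E(W\one_{\Omega_n}|\F_n),\qquad
   M_n:=\E\Big(\sum_{m\ge n}a_m\Big|\F_n\Big)\le W_n . \]
Let $Z_n=(x_n,W_n,M_n)$ and $Z_{N+1}=(x_N,W_N,0)$. Then
$\E(Z_{n+1}|\F_n)=Z_n-(0,0,a_n)$, and Lemma \ref{bellman} gives
\[ \E B(Z_{n+1})-\E B(Z_n)\ge
   \frac1{4d^2}\,\E\big(\one_{\Omega_n}|W^{1/2}W_n^{-1}x_n|^2\big). \]
Sum over $n$ and use $0\le\E B(Z_n)\le\E\langle Wf,f\rangle$. We do not claim
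that $4d^2$ is optimal for this maximal function. Its dimensional growth is a
separate question in \cite{PPR}, which we do not settle.

\end{document}
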